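\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand*{\C}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\K}{\mathrm K}
\newcommand*{\KK}{\mathrm{KK}}
\newcommand*{\RKK}{\mathrm{RKK}}
\newcommand*{\Ktop}{\mathrm K^{\mathrm{top}}}
\newcommand*{\Cred}{C^*_{\mathrm r}}
\newcommand*{\rcross}{\mathbin{\rtimes_{\mathrm r}}}
\newcommand*{\Eul}{\mathrm{Eul}}
\newcommand*{\Ecmb}{\mathrm{Eul}^{\mathrm{cmb}}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\pt}{\mathrm{pt}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\cP}{\mathcal P}
\newcommand*{\cE}{\mathcal E}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
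\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Fixed points and boundary actions]
{Perturbed fixed points and the Gysin sequence for boundary actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a locally compact group $G$ act properly on a finite-dimensional simplicial complex $X$, and let $\bar X$ be an equivariant compactification that is equivariantly contractible for all compact subgroups. We show by an explicit homotopy that the inclusion $C_0(X)\to C(\bar X)$ factors in $\KK^G$ as the combinatorial Euler characteristic followed by the unit map. This gives a short proof, without Poincar\'e duality, of the Gysin sequence of Emerson and Meyer for the boundary crossed product. The proof rests on one observation: if a continuous self-map of $X$ is perturbed by lowering barycentric coordinates, then the fixed points of all the perturbations form a space that is \'etale over Euclidean space.
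\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a locally compact group. A $G$-space is \emph{strongly contractible} if it has an $H$-equivariant contraction for every compact subgroup $H\subseteq G$. Suppose that a strongly contractible proper $G$-space $X$ is an open invariant subset of a strongly contractible compact $G$-space $\bar X$. Following Heath Emerson and Ralf Meyer \cite{EM}, we then speak of a \emph{boundary action} of $G$ on $\partial X:=\bar X\setminus X$. Typical examples are the Gromov boundary of a hyperbolic group, with $X$ a Rips complex, and the visibility boundary of a locally finite tree or Euclidean building.

The constant functions give an embedding $u\colon\Cred G\to C(\partial X)\rcross G$. The aim of this article is to give a short proof of the following description of $u$ on $\K$-theory, which is Theorem~1 of \cite{EM}.

\begin{theorem}[Emerson and Meyer]
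\label{the:main}
Consider a boundary action of a torsion-free discrete group $G$ for which $X$ is a finite-dimensional simplicial complex with a simplicial action. Suppose that the Baum-Connes conjecture holds for $G$ with coefficients $\C$ and $C(\partial X)$.

If $G\backslash X$ is compact and $\chi:=\chi(G\backslash X)$ is non-zero, there are exact sequences
\begin{gather*}
0\to\langle\chi[1]\rangle\to\K_0(\Cred G)\xrightarrow{u_*}\K_0(C(\partial X)\rcross G)\to\K^1(G\backslash X)\to0,\\
0\to\K_1(\Cred G)\xrightarrow{u_*}\K_1(C(\partial X)\rcross G)\to\K^0(G\backslash X)\xrightarrow{\dim}\Z\to0,
\end{gather*}
where the subgroup $\langle\chi[1]\rangle$ generated by $\chi[1_{\Cred G}]$ is infinite cyclic. In all other cases there are, for $i\in\Z/2$, exact sequences
\[
0\to\K_i(\Cred G)\xrightarrow{u_*}\K_i(C(\partial X)\rcross G)\to\K^{i+1}(G\backslash X)\to0.
\]
\end{theorem}

\begin{corollary}
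\label{cor:unit}
The order of $[1]\in\K_0(C(\partial X)\rcross G)$ is $|\chi|$ in the first case and infinite otherwise.
\end{corollary}

We also prove the version for arbitrary locally compact groups (Theorem~\ref{the:Gysin}). There the number $\chi$ is replaced by the class $\Ecmb_X\in\KK^G_0(C_0(X),\C)$, the signed sum of the evaluations at the barycentres of all simplices. Both versions come from a single identity. Let $\iota\colon C_0(X)\to C(\bar X)$ be the inclusion and $\upsilon\colon\C\to C(\bar X)$ the unit map.

\begin{theorem}
\label{the:key}
Let $X$ be a proper simplicial $G$-complex (see \S\ref{sec:setup}) that is an open invariant subset of a strongly contractible compact $G$-space $\bar X$. Then
\[
[\iota]=\Ecmb_X\otimes[\upsilon]\qquad\text{in }\KK^G_0(C_0(X),C(\bar X)).
\]
\end{theorem}

The proof of Theorem~\ref{the:main} in \cite{EM} first uses the localisation theory of \cite{MN} to express $\iota$ through an abstract Euler characteristic. It then develops a theory of Poincar\'e duals in $\KK^G$, constructs such a dual for $X$, verifies its three axioms, and computes the abstract Euler characteristic from it. The duality theory is taken further in \cite{EM:Dualities, EM:Lefschetz}, and a $\K$-homology version of the sequence appears in \cite{EN}. There are other approaches to the order of the unit for special groups; see \cite{Fuchs, Robertson} and the references in \cite{EM}.

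Our proof of Theorem~\ref{the:key} runs as follows. To a family of maps $f_z\colon X\to\bar X$, $z\in\bar X$, we attach a fixed point index in $\KK^G_0(C_0(X),C(\bar X))$. The constant map with value $z$ has the fixed point $z$ if $z\in X$ and no fixed point otherwise, and the family of constant maps has index $[\iota]$. The family in which every $f_z$ is the inclusion has index $\Ecmb_X\otimes[\upsilon]$. The two families are homotopic because $\bar X$ is strongly contractible.

What makes this short is the construction of the index. We perturb a map by subtracting small numbers from the barycentric coordinates of its values. For every continuous map, the fixed points of all these perturbations form a space with an explicit local homeomorphism to $\R^m$ (Lemma~\ref{lem:etale}). Such a space defines a Kasparov cycle with zero operator. Thus we need no dual algebra, no groups $\RKK$, and no transversality. The remaining input is Bott periodicity and three general properties of the assembly map, which \cite{EM} also uses.

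Several ideas are borrowed. Fixed point indices for families go back to Albrecht Dold \cite{Dold}, and our cycles are the simplest kind of correspondence in the sense of Connes and Skandalis \cite{CS}. Using a colouring to spread a complex over Euclidean space is due to Kasparov and Skandalis \cite{KS:Buildings}. The charts $q_\sigma$ below are variants of the retraction in \cite[Section~6]{EM}. The view of the Euler characteristic as the Lefschetz invariant of the identity appears in \cite{EM:Lefschetz}, where that invariant is defined through duality. Sections~\ref{sec:BC} and~\ref{sec:Gysin} are routine and parallel the corresponding steps of \cite{EM}. The new part is Section~\ref{sec:index}.

Section~\ref{sec:abstract} is a supplement and plays no role in the proof of the Gysin sequence. It shows that our fixed point computation also yields the theorem of \cite{EM} that the abstract and combinatorial Euler characteristics agree. We do not treat the de Rham description of the Euler characteristic of a Riemannian manifold.

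\subsection{Conventions}
\label{sec:setup}

Groups and spaces are locally compact, Hausdorff and second countable. A \emph{simplicial $G$-complex} is a finite-dimensional, locally finite, countable simplicial complex $X$ with a continuous simplicial action of $G$. We identify it with its geometric realisation. Simplices are non-empty sets of vertices. We write $SX$ for the discrete set of simplices, $S_kX$ for those of dimension $k$, and $|\sigma|$ and $\xi_\sigma$ for the closed simplex and the barycentre of $\sigma$. The barycentric coordinate of $y\in X$ at a vertex $v$ is $y_v$.

The stabilisers $G_\sigma$ are open, and they are compact if the action is proper. As in \cite{EM}, we assume that $G_\sigma$ fixes $|\sigma|$ pointwise. This is automatic for free actions and always holds after one barycentric subdivision.

We write $\otimes_B$ for the Kasparov product over $B$ and $\otimes$ for the exterior product.

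\section{Reduction by the Baum-Connes conjecture}
\label{sec:BC}

We use the following facts about the assembly map $\Ktop_*(G,A)\to\K_*(A\rcross G)$.
\begin{enumerate}
\item[(a)] It is a natural transformation of functors on $\KK^G$. Every extension of separable $G$-$C^*$-algebras gives a six term exact sequence for $\Ktop_*(G,-)$ (\cite{CE, KS:Bolic}).
\item[(b)] It is an isomorphism for $A=C_0(X)$ if $X$ is a proper $G$-space (\cite{CEM}).
\item[(c)] A class in $\KK^G_0(A,B)$ that is invertible in $\KK^H$ for all compact subgroups $H\subseteq G$ induces an isomorphism on $\Ktop_*(G,-)$ (\cite{CEO, MN}).
\end{enumerate}

\begin{proposition}
\label{pro:formal}
Consider a boundary action of $G$, and assume the Baum-Connes conjecture with coefficients $\C$ and $C(\partial X)$. If $e\in\KK^G_0(C_0(X),\C)$ satisfies $[\iota]=e\otimes[\upsilon]$, then there is an exact sequence
\[
\xymatrix{
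\K_0(C_0(X)\rcross G)\ar[r]^-{e_*}&\K_0(\Cred G)\ar[r]^-{u_*}&\K_0(C(\partial X)\rcross G)\ar[d]\\
\K_1(C(\partial X)\rcross G)\ar[u]&\K_1(\Cred G)\ar[l]_-{u_*}&\K_1(C_0(X)\rcross G).\ar[l]_-{e_*}
}
\]
\end{proposition}

\begin{proof}
Apply (a) to $0\to C_0(X)\to C(\bar X)\to C(\partial X)\to0$. Strong contractibility makes $\upsilon$ an $H$-homotopy equivalence for each compact $H$. By (c), we may use $\upsilon_*$ to replace $\Ktop_*(G,C(\bar X))$ by $\Ktop_*(G,\C)$. This turns $\iota_*$ into $e_*$, and restriction to $\partial X$ into the map induced by $\C\to C(\partial X)$. The three assembly maps are isomorphisms by (b) and the hypothesis.
\end{proof}

\section{Correspondences and the combinatorial Euler characteristic}
\label{sec:corr}

A \emph{correspondence} from $A$ to $B$ will mean a diagram of $G$-spaces
\[
A\xleftarrow{\ b\ }\Omega\xrightarrow{\ \pi\ }B
\]
in which $b$ is proper and $\pi$ is a local homeomorphism. Complete $C_c(\Omega)$ to a $G$-equivariant Hilbert $C_0(B)$-module $\ell^2(\Omega)$, using the inner product
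\[
\langle\zeta,\eta\rangle(p)=\sum_{\pi(\omega)=p}\overline{\zeta(\omega)}\,\eta(\omega).
\]
If $\varphi\in C_c(\Omega)$ is non-negative and supported in an open set on which $\pi$ is injective, then multiplication by $\varphi$ is the rank one operator $|\sqrt\varphi\rangle\langle\sqrt\varphi|$. Such functions span $C_c(\Omega)$. Hence $C_0(\Omega)$ acts by compact operators, and so does $C_0(A)$ through $b^*$. With the zero operator we obtain a class
\[
[\Omega]\in\KK^G_0(C_0(A),C_0(B)).
\]

Three properties are immediate from the construction.
\begin{itemize}
\item Finite disjoint unions give sums, and Cartesian products give exterior products.
\item If $b=\id$ and $\pi$ is an open embedding, then $[\Omega]$ is the class of extension by zero, $\pi_!\colon C_0(A)\to C_0(B)$.
\item A correspondence from $A$ to $B\times[0,1]$ is a homotopy: its parts over $B\times\{0\}$ and $B\times\{1\}$ have the same class. In particular, $[\Omega]$ is unchanged by proper $G$-homotopies of $b$.
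\end{itemize}

\begin{definition}[\cite{EM}]
The \emph{combinatorial Euler characteristic} of a simplicial $G$-complex $X$ is
\[
\Ecmb_X:=\sum_k(-1)^k\bigl[X\xleftarrow{\ \xi\ }S_kX\to\pt\bigr]\in\KK^G_0(C_0(X),\C).
\]
\end{definition}

\begin{lemma}
\label{lem:subdivide}
Barycentric subdivision does not change $\Ecmb_X$.
\end{lemma}

\begin{proof}
Each open simplex $\tau$ of the subdivision lies in a unique open simplex $\sigma$ of $X$. Moving $\xi_\tau$ linearly to $\xi_\sigma$ is a proper $G$-homotopy. Since $G_\sigma$ fixes $|\sigma|$ pointwise, the new simplices inside the $k$-simplices of $X$ form a $G$-set $S_kX\times D_k$. Here $D_k$ is the set of interior simplices of a subdivided $k$-simplex, with trivial action. Now use $\sum_{\tau\in D_k}(-1)^{\dim\tau}=(-1)^k$.
\end{proof}

\section{A fixed point index for simplicial complexes}
\label{sec:index}

Let $X$ be a simplicial $G$-complex, and let $\bar X$ be any compact $G$-space containing $X$ as an open invariant subset. Properness and contractibility are not needed before Lemma~\ref{lem:homotopy}.

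By Lemma~\ref{lem:subdivide} we may pass to the barycentric subdivision. Labelling barycentres by dimension, we then have a \emph{colouring}: a $G$-invariant map $\nu$ from the vertices to $\{1,\dots,m\}$ that is injective on each simplex. Let $e_1,\dots,e_m$ be the standard basis of $\R^m$, on which $G$ acts trivially, and put
\[
c\colon X\to\R^m,\quad c(y):=\sum_vy_v\,e_{\nu(v)},\qquad\qquad I:=(0,1/m)^m.
\]
For $y\in X$ and $\eps\in[0,1/m)^m$, define $y\ominus\eps\in X$ by
\[
(y\ominus\eps)_v:=\frac{(y_v-\eps_{\nu(v)})^+}{\sum_w(y_w-\eps_{\nu(w)})^+},
\qquad\text{where }r^+:=\max(r,0).
\]
The denominator is positive because some $y_w$ is at least $1/m$. The operation is continuous and equivariant, $y\ominus0=y$, and $y\ominus\eps$ lies in every closed simplex containing $y$. By local finiteness, it follows that
\begin{equation}
\label{eq:proper}
\text{if $y\ominus\eps$ stays in a compact subset of $X$, then so does $y$.}
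\end{equation}

\begin{definition}
Let $Z$ be a compact $G$-space and $f\colon Z\times X\to\bar X$ a continuous $G$-map. Its space of \emph{perturbed fixed points} is
\[
\Omega_f:=\{(z,x,\eps)\in Z\times X\times I\mid f(z,x)\in X,\ f(z,x)\ominus\eps=x\}.
\]
We equip it with the $G$-maps
\[
b(z,x,\eps):=(x,\eps),\qquad\pi(z,x,\eps):=\bigl(z,\ c(f(z,x))-\eps\bigr).
\]
\end{definition}

The point of this definition is that $y\ominus\eps$ depends, locally, only on $c(y)-\eps$. To make this precise, define for $\sigma\in SX$ the open sets
\begin{align*}
O_\sigma&:=\{(y,\eps)\in X\times I\mid y_v<\eps_{\nu(v)}\text{ for all }v\notin\sigma\},\\
T_\sigma&:=\{t\in\R^m\mid\max\nolimits_it_i>0,\ t_i<0\text{ for all }i\notin\nu(\sigma)\}.
\end{align*}
The sets $O_\sigma$ cover $X\times I$ because $|\sigma|\times I\subseteq O_\sigma$. Let $q_\sigma\colon T_\sigma\to|\sigma|$ be the continuous map whose barycentric coordinates are proportional to $t_{\nu(v)}^+$, $v\in\sigma$. We claim that
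\begin{equation}
\label{eq:chart}
(y,\eps)\in O_\sigma\quad\Longrightarrow\quad t:=c(y)-\eps\in T_\sigma\ \text{ and }\ y\ominus\eps=q_\sigma(t).
\end{equation}
Indeed, let $\rho:=\{v\mid y_v\ge\eps_{\nu(v)}\}$. The vertices with $y_v>0$ have distinct colours. So $\nu$ maps $\rho$ bijectively onto $\{i\mid t_i\ge0\}$, and $y_v-\eps_{\nu(v)}=t_{\nu(v)}$ for $v\in\rho$. The hypothesis says that $\rho\subseteq\sigma$. Since $\sum t_i>0$, we get $t\in T_\sigma$. Since $\nu$ is injective on $\sigma$, we have $t_{\nu(v)}<0$ for $v\in\sigma\setminus\rho$. This gives $y\ominus\eps=q_\sigma(t)$.

\begin{lemma}
\label{lem:etale}
The diagram $X\times I\xleftarrow{\,b\,}\Omega_f\xrightarrow{\,\pi\,}Z\times\R^m$ is a correspondence. Its class depends only on the $G$-homotopy class of $f$.
\end{lemma}

\begin{proof}
Let $(z_k,x_k,\eps_k)\in\Omega_f$ converge to $(z,x,\eps)\in Z\times X\times I$. By \eqref{eq:proper}, the points $f(z_k,x_k)$ stay in a compact subset of $X$. Thus $f(z,x)\in X$, and $f(z,x)\ominus\eps=x$ by continuity. So $\Omega_f$ is closed in $Z\times X\times I$. As $Z$ is compact, $b$ is proper.

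The open subsets $N_\sigma:=\{(z,x,\eps)\in\Omega_f\mid(f(z,x),\eps)\in O_\sigma\}$ cover $\Omega_f$. For $(z,t)\in Z\times T_\sigma$ write $y:=f(z,q_\sigma(t))$, and let
\[
N'_\sigma:=\{(z,t)\in Z\times T_\sigma\mid y\in X,\ (y,c(y)-t)\in O_\sigma\}.
\]
This set is open in $Z\times\R^m$. If $(z,x,\eps)\in N_\sigma$ has image $(z,t)$ under $\pi$, then \eqref{eq:chart} gives $t\in T_\sigma$ and $x=q_\sigma(t)$. Hence $\eps=c(y)-t$ and $(z,t)\in N'_\sigma$. Conversely, if $(z,t)\in N'_\sigma$, then \eqref{eq:chart} gives $y\ominus(c(y)-t)=q_\sigma(t)$, so that $(z,q_\sigma(t),c(y)-t)\in N_\sigma$. Therefore $\pi\colon N_\sigma\to N'_\sigma$ is a homeomorphism, with inverse
\[
(z,t)\mapsto\bigl(z,\ q_\sigma(t),\ c(y)-t\bigr).
\]

For the last assertion, apply the first with $Z\times[0,1]$ in place of $Z$.
\end{proof}

A smooth open embedding $I\to\R^m$ gives, by extension by zero, a generator of $\KK_0(C_0(I),C_0(\R^m))\cong\Z$. Two such embeddings give equal or opposite generators according as their Jacobian determinants have equal or opposite signs. Let $\beta$ be the generator given by $\eps\mapsto-\eps$. By Bott periodicity, exterior product with $\beta$ is an isomorphism
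\begin{equation}
\label{eq:Bott}
\KK^G_0(C_0(X),C(Z))\cong\KK^G_0(C_0(X\times I),C_0(Z\times\R^m)).
\end{equation}
The pre-image of $[\Omega_f]$ is the fixed point index mentioned in the introduction. We compute it in two cases.

\begin{lemma}
\label{lem:constant}
For $Z=\bar X$ and $f(z,x)=z$ we have $[\Omega_f]=[\iota]\otimes\beta$.
\end{lemma}

\begin{proof}
Here $\Omega_f=\{(y,y\ominus\eps,\eps)\mid y\in X,\ \eps\in I\}\cong X\times I$. Its two structure maps are the case $s=1$ of
\[
b_s(y,\eps)=(y\ominus s\eps,\ \eps),\qquad\pi_s(y,\eps)=(y,\ s\,c(y)-\eps),\qquad s\in[0,1].
\]
The homotopy $b_s$ is proper by \eqref{eq:proper}, and $(y,\eps,s)\mapsto(\pi_s(y,\eps),s)$ is an open embedding into $\bar X\times\R^m\times[0,1]$. So we have a homotopy of correspondences. At $s=0$ its class is $[\iota]\otimes\beta$.
\end{proof}

\begin{lemma}
\label{lem:identity}
Let $\Omega_\id\subseteq X\times I$ be the space obtained for $Z=\pt$ and $f(x)=x$. Then $[\Omega_\id]=\Ecmb_X\otimes\beta$.
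\end{lemma}

\begin{proof}
Let $x$ lie in the interior of $\sigma$. Put $J:=\nu(\sigma)$, $\eps_J:=\sum_{i\in J}\eps_ie_i$ and $r:=\sum_{i\in J}\eps_i$, so that $0<r<1$. The equation $x\ominus\eps=x$ says that $c(x)-\eps_J$ is a positive multiple of $c(x)$. This holds if and only if $c(x)=\eps_J/r$. So for each $\eps\in I$ there is exactly one fixed point $p_\sigma(\eps)$ in each open simplex.

By local finiteness, the continuous bijection $SX\times I\to\Omega_\id$, $(\sigma,\eps)\mapsto(p_\sigma(\eps),\eps)$, is proper and hence a homeomorphism. Moving $p_\sigma(\eps)$ linearly to $\xi_\sigma$ is a proper $G$-homotopy from $b$ to $\xi\times\id_I$. On $\{\sigma\}\times I$, the map $\pi$ is
\[
\pi_J(\eps)=\eps_J/r-\eps.
\]
It is injective: if $t=\pi_J(\eps)$, then $r=1-\sum_{i\in J}t_i$, and $r$ and $t$ determine $\eps$. Its derivative is $-1$ on the coordinates outside $J$ and on the line through $\eps_J$. It is $1/r-1>0$ on the complementary subspace $\{h\in\R^J\mid\sum h_i=0\}$, whose dimension is $|J|-1$. Comparing with $\eps\mapsto-\eps$, we see that $\pi_J$ is a smooth open embedding with class $(-1)^{|J|-1}\beta$.

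Partition $SX$ into the finitely many invariant subsets $S_J:=\{\sigma\mid\nu(\sigma)=J\}$. Since $\dim\sigma=|J|-1$ on $S_J$, we obtain
\[
[\Omega_\id]=\sum_J(-1)^{|J|-1}\bigl[X\xleftarrow{\ \xi\ }S_J\to\pt\bigr]\otimes\beta=\Ecmb_X\otimes\beta.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:homotopy}
If $X$ is proper and $\bar X$ is strongly contractible, then the maps $(z,x)\mapsto z$ and $(z,x)\mapsto x$ from $\bar X\times X$ to $\bar X$ are $G$-homotopic.
\end{lemma}

\begin{proof}
We construct a homotopy $F\colon\bar X\times X\times[0,1]\to\bar X$ by induction over the skeleta of $X$. Choose one simplex $\sigma$ in each orbit of $k$-simplices. The compact group $G_\sigma$ acts trivially on the ball $B:=|\sigma|\times[0,1]$, and $F$ is already prescribed, $G_\sigma$-equivariantly, on $\bar X\times\partial B$. Let $h_r\colon\bar X\to\bar X$ be a $G_\sigma$-homotopy with $h_0$ constant and $h_1=\id$. In polar coordinates on $B$, put
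\[
F(z,r\omega):=h_r(F(z,\omega)),\qquad r\in[0,1],\ \omega\in\partial B.
\]
Extend to the orbit of $\sigma$ by $F(z,gx,s):=gF(g^{-1}z,x,s)$. This is well defined by $G_\sigma$-equivariance. The resulting map is continuous because the closed simplices form a locally finite cover of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:key}]
The correspondence for $(z,x)\mapsto x$ is the product of $\Omega_\id$ and $\pt\leftarrow\bar X\xrightarrow{\id}\bar X$, and the second factor has class $[\upsilon]$. Lemmas \ref{lem:etale}--\ref{lem:homotopy} therefore give
\[
[\iota]\otimes\beta=\Ecmb_X\otimes[\upsilon]\otimes\beta.
\]
Cancel $\beta$ using \eqref{eq:Bott}.
\end{proof}

\section{The Gysin sequence}
\label{sec:Gysin}

Consider a boundary action in which $X$ is a simplicial $G$-complex. Let $H\subseteq G$ be a compact open subgroup. A point $x\in X^H$ gives a proper map $G/H\to X$, $gH\mapsto gx$, and hence a map
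\[
\res_H\colon\K_0(C_0(X)\rcross G)\to\K_0(C_0(G/H)\rcross G)\cong\Rep(H).
\]
It is independent of $x$ because $X^H$ is path connected. Let $\ind_H\colon\Rep(H)\to\K_0(\Cred G)$ be induced by the inclusion $C^*H\subseteq\Cred G$. Let $\chi(X,H)$ be the number of orbits of simplices whose stabiliser is conjugate to $H$, counted with the signs $(-1)^{\dim\sigma}$. If there are infinitely many such orbits, put $\chi(X,H):=0$.

\begin{theorem}[Emerson and Meyer]
\label{the:Gysin}
Consider a boundary action of a locally compact group $G$ in which $X$ is a simplicial $G$-complex. Assume the Baum-Connes conjecture for $G$ with coefficients $\C$ and $C(\partial X)$. Then there is an exact sequence
\begin{multline*}
0\to\K_1(\Cred G)\xrightarrow{u_*}\K_1(C(\partial X)\rcross G)\to\K_0(C_0(X)\rcross G)\\
\xrightarrow{\Ecmb_X}\K_0(\Cred G)\xrightarrow{u_*}\K_0(C(\partial X)\rcross G)\to\K_1(C_0(X)\rcross G)\to0.
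\end{multline*}
The middle map is given by the finite sums
\begin{equation}
\label{eq:formula}
a\mapsto\sum_{\sigma\in G\backslash SX}(-1)^{\dim\sigma}\ind_{G_\sigma}\res_{G_\sigma}(a)
=\sum_{(H)}\chi(X,H)\,\ind_H\res_H(a),
\end{equation}
where $(H)$ runs through the conjugacy classes of stabilisers of simplices.
\end{theorem}

\begin{proof}
By Theorem~\ref{the:key}, Proposition~\ref{pro:formal} applies with $e=\Ecmb_X$. The map $e_*$ factors through restriction to the barycentres, that is, through
\[
\K_*(C_0(SX)\rcross G)\cong\bigoplus_{\sigma\in G\backslash SX}\K_*(C^*G_\sigma).
\]
This group vanishes in degree~$1$ because each $G_\sigma$ is compact. So the six term sequence breaks up as stated.

In degree~$0$, the components of the image of $a$ in this direct sum are the classes $\res_{G_\sigma}(a)$. In particular, almost all of them vanish. The algebra $C^*H$ is the full corner of $C_0(G/H)\rcross G$ cut out by the characteristic function of the coset $H$. That projection cuts the descended module $\ell^2(G/H)\rcross G$ down to $\Cred G$, with $C^*H$ acting by left multiplication. Hence the cycle $\ell^2(G/H)$ induces $\ind_H$. This proves the first formula in \eqref{eq:formula}.

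For the second, choose the orbit representatives so that conjugate stabilisers are equal, and collect terms. If infinitely many representatives have stabiliser $H$, then $\res_H(a)=0$, since almost all components vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main} and Corollary~\ref{cor:unit}]
The action on $X$ is free and proper, so Morita equivalence gives $\K_*(C_0(X)\rcross G)\cong\K^*(G\backslash X)$. Under this isomorphism, $\res_{\{1\}}(a)$ is the rank $\dim(a)$ of the virtual bundle $a$ on the connected space $G\backslash X$. Moreover, $\ind_{\{1\}}(1)=[1_{\Cred G}]$.

If $G\backslash X$ is not compact, then $\dim(a)=0$ because $a$ has compact support. If it is compact, then it is a finite cell complex with one cell for each orbit of simplices, and \eqref{eq:formula} becomes
\[
a\mapsto\chi\cdot\dim(a)\cdot[1_{\Cred G}].
\]
So the middle map of Theorem~\ref{the:Gysin} vanishes unless $G\backslash X$ is compact and $\chi\neq0$. In that case $\dim$ is surjective. The canonical trace shows that $[1_{\Cred G}]$ has infinite order. Hence the middle map has kernel $\ker(\dim)$ and infinite cyclic image $\langle\chi[1]\rangle$. This gives all the exact sequences. The corollary follows because $u$ is unital.
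\end{proof}

\section{Comparison with the abstract Euler characteristic}
\label{sec:abstract}

In this supplement $X$ is any simplicial $G$-complex, not necessarily proper or contractible. We use Kasparov's groups $\RKK^G_*(X;A_1,A_2)$ (\cite[\S2]{Kasparov}). If $B$ is a $G$-equivariant $C_0(X)$-algebra, then tensoring with $B$ over $C_0(X)$ sends a class $\alpha$ in such a group to a class $\alpha_B\in\KK^G_*(B\otimes A_1,B\otimes A_2)$. This operation respects Kasparov products. Let $\Delta\in\RKK^G_0(X;C_0(X),\C)$ be the class of restriction to the diagonal.

An abstract dual for $X$ in the sense of \cite[Section~4]{EM} provides a $G$-$C^*$-algebra $Q$, a class $\Theta\in\RKK^G_d(X;\C,Q)$, and a unique $\phi\in\KK^G_{-d}(C_0(X)\otimes Q,\C)$ with $\Theta\otimes_Q\phi=\Delta$. The abstract Euler characteristic is defined there as
\[
\Eul_X:=\Theta_{C_0(X)}\otimes_{C_0(X)\otimes Q}\phi.
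\]
We do not reprove the existence of duals. The comparison needs only the equation $\Theta\otimes_Q\phi=\Delta$.

\begin{theorem}
\label{the:abstract}
For any $Q$, $\Theta$ and $\phi$ with $\Theta\otimes_Q\phi=\Delta$, we have $\Eul_X=\Ecmb_X$.
\end{theorem}

\begin{proof}
Use the notation of Section~\ref{sec:index}, with $O_\emptyset=T_\emptyset=\emptyset$. We view $X\times I$ as an open subset of $X\times\R^m$ by $(y,\eps)\mapsto(y,c(y)-\eps)$. Injectivity of $\nu$ on simplices and the proof of \eqref{eq:chart} give
\begin{equation}
\label{eq:overlap}
T_{\sigma\cap\tau}\cap T_{\tau\cap\tau'}\subseteq T_{\sigma\cap\tau'},\qquad
O_\sigma\cap O_\tau=O_{\sigma\cap\tau}=O_\sigma\cap(X\times T_{\sigma\cap\tau}).
\end{equation}

By the first relation, the matrices with $(\sigma,\tau)$-entry in $C_0(T_{\sigma\cap\tau})$ form a $G$-$C^*$-subalgebra $\cP\subseteq C_0(\R^m,\mathbb K(\ell^2SX))$. This is a form of the algebra used in \cite{KS:Buildings, EM}. The inclusion defines a class $i\in\KK^G_0(\cP,C_0(\R^m))$. Since $q_\sigma=q_\tau$ on $T_{\sigma\cap\tau}$, the diagonal matrices $(\varphi\circ q_\sigma)_\sigma$ for $\varphi\in C_0(X)$ make $\cP$ a $C_0(X)$-algebra. The class $\Delta_\cP$ is that of the multiplication map $C_0(X)\otimes\cP\to\cP$.

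By the second relation, the finitely supported rows $\zeta=(\zeta_\sigma)$ with $\zeta_\sigma\in C_c(O_\sigma)$ complete to a Hilbert $C_0(X)\otimes\cP$-module $\cE$, with inner product $\zeta^*\eta$. The rank one operators are the multiplications by $\zeta\eta^*=\sum\zeta_\sigma\bar\eta_\sigma$. So $A:=C_0(X\times I)$ acts by compact operators, and we get $[\cE]\in\KK^G_0(A,C_0(X)\otimes\cP)$. We need three identities.

First, multiplying rows by columns identifies $\cE\otimes_\cP C_0(\R^m,\ell^2SX)$ with the ideal $A\subseteq C_0(X\times\R^m)$. The isotopy $\pi_s$ of Lemma~\ref{lem:constant} then gives
\begin{equation}
\label{eq:one}
[\cE]\otimes_\cP i=1_{C_0(X)}\otimes\beta.
\end{equation}

Secondly, by \eqref{eq:chart}, $\Omega_\id\cap O_\sigma$ consists of the points $(y,t)\in O_\sigma$ with $y=q_\sigma(t)$. For a finitely supported column $\psi$ with entries in $C_c(\R^m)$, the map $\zeta\otimes\psi\mapsto(\sum_\sigma\zeta_\sigma\psi_\sigma)|_{\Omega_\id}$ therefore identifies $\cE\otimes_{C_0(X)\otimes\cP}C_0(\R^m,\ell^2SX)$ with $\ell^2(\Omega_\id)$. Indeed, it is $A$-linear and has dense range, and on both sides the inner product of $\zeta\otimes\psi$ and $\zeta'\otimes\psi'$ at $t$ is
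\[
\sum_{\sigma,\tau:\ t\in T_{\sigma\cap\tau}}\overline{\psi_\sigma(t)}\,\bigl(\bar\zeta_\sigma\zeta'_\tau\bigr)(q_{\sigma\cap\tau}(t),t)\,\psi'_\tau(t).
\]
Thus
\begin{equation}
\label{eq:two}
[\cE]\otimes_{C_0(X)\otimes\cP}\Delta_\cP\otimes_\cP i=[\Omega_\id].
\end{equation}

Thirdly, make $A$ a $C_0(X)$-algebra through $(y,\eps)\mapsto y\ominus\eps$. By \eqref{eq:chart}, $\cE$ intertwines this structure with the one on $\cP$. Exterior products over $X$ commute (\cite[\S2]{Kasparov}), so $[\cE]\otimes_\cP\Theta_\cP=\Theta_A\otimes_A[\cE]$. The homotopy $y\ominus s\eps$ deforms the structure map of $A$ to the projection $X\times I\to X$. Hence
\begin{equation}
\label{eq:three}
[\cE]\otimes_\cP\Theta_\cP=(\Theta_{C_0(X)}\otimes1_{C_0(I)})\otimes_A[\cE].
\end{equation}

Substitute $\Delta_\cP=\Theta_\cP\otimes_Q\phi$ into \eqref{eq:two}, and apply \eqref{eq:three} and then \eqref{eq:one}. No signs arise, since $[\cE]$, $i$ and $\beta$ have degree zero. We obtain
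\[
[\Omega_\id]=\bigl(\Theta_{C_0(X)}\otimes_{C_0(X)\otimes Q}\phi\bigr)\otimes\beta=\Eul_X\otimes\beta.
\]
Lemma~\ref{lem:identity} and \eqref{eq:Bott} complete the proof.
\end{proof}

\end{document}
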